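\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\Lt}{\widetilde{\Lambda}}
\newcommand{\Kt}{\widetilde{K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Reconstruction in the Calder\'on Problem\\ with Data on Thin Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
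We show that the measurements in Calder\'on's problem, in dimension $n\geq3$, need not be made on an open set. In a strictly convex body, a bounded potential can be reconstructed from the currents at a single convergent sequence of boundary points, provided the sequence approaches its limit from enough directions (infinitely many, if $n=3$). In a ball the voltages can be confined to a thin set as well. The kernel of the Dirichlet-to-Neumann map on $E\times E$ then determines the potential for every set $E$ of Hausdorff dimension greater than $n-2$, and for certain countable compact sets. The number $n-2$ is sharp. The potential is unknown up to the boundary, and no smoothness is assumed. We use Green's operators with poles on the boundary, which turn the boundary integral equation of the reconstruction into a finite linear system.
\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^n$, $n\geq3$, be a bounded domain with smooth boundary and outward unit normal $\nu$, and let $\sigma\in C^2(\overline\Omega)$ be positive. A voltage $f$ on $\dO$ induces the solution $u$ of
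$$\nabla\cdot(\sigma\nabla u)=0\ \text{ in }\Omega,\qquad u|_{\dO}=f,$$
and the current $\Lambda_\sigma f=\sigma\partial_\nu u|_{\dO}$. Calder\'on \cite{C} asked whether the Dirichlet-to-Neumann map $\Lambda_\sigma$ determines $\sigma$, and how $\sigma$ might be computed from it. Sylvester and Uhlmann \cite{SU} answered the first question, and Nachman \cite{N} and Novikov \cite{No} the second.

Since electrodes never cover a whole body, much of the later work asks how small the measurement set can be. Bukhgeim and Uhlmann \cite{BU} used currents on a little more than half of the boundary. Kenig, Sj\"ostrand and Uhlmann \cite{KSU} reduced this, for a strictly convex body, to an arbitrarily small open set, and Nachman and Street \cite{NS} made their theorem constructive. Isakov \cite{I} confined voltages and currents to the same open set when the rest of the boundary is flat or spherical; see also \cite{KS}. More recently, Uhlmann and Wang \cite{UW} obtained a local uniqueness theorem in dimension three. The preprint \cite{O} proves uniqueness from an arbitrary open patch for smooth conductivities, including anisotropic ones.

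All of these theorems use an open set of measurements. In this paper we remove that requirement. If the coefficient is known near the boundary, one can hope to pass from a thin set to an open one by unique continuation; see \cite{HPS} for a planar theorem on point measurements in that setting. This route is closed when the coefficient is unknown there. The solutions for two different coefficients then satisfy no common equation near the electrodes, and the currents need not even be smooth. Nor can the domain be enlarged across the measurement set.

Our approach is to move the pole of the logarithmic Carleman weight of \cite{KSU} onto the boundary. The special solutions are then singled out by vanishing to high order at one boundary point. This is a condition of finite codimension, and we show that it can be tested along a sequence.

We now make this precise. The substitution $u=\sigma^{-1/2}w$ leads to
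\begin{equation}\label{Schr}
(-\Delta+q)w=0\ \text{ in }\Omega,
\end{equation}
with $q=\sigma^{-1/2}\Delta\sigma^{1/2}$. The map $\Lambda_q:w|_{\dO}\mapsto\partial_\nu w|_{\dO}$ satisfies
\begin{equation}\label{Liouville}
\Lambda_q=\sigma^{-1/2}\left(\Lambda_\sigma+\tfrac12\partial_\nu\sigma\right)\sigma^{-1/2}.
\end{equation}
From now on $q$ is any complex valued function in $L^\infty(\Omega)$ such that $0$ is not a Dirichlet eigenvalue of $-\Delta+q$. For $p>n$, the operator $\Lambda_q$ is bounded from $W^{2-1/p,p}(\dO)$ to $C(\dO)$, so currents have pointwise values. Off the diagonal, $\Lambda_q$ has a continuous symmetric kernel $\Lambda_q(x,y)$, which is the current at $x$ due to a point voltage at $y$. The result from which we start is the following.

\begin{thm}[\cite{KSU}, \cite{NS}]\label{ThmOld}
Let $x_0$ lie outside the closed convex hull of $\Omega$. Let $\widetilde F$ and $\widetilde B$ be open neighborhoods in $\dO$ of the sets $\{(x-x_0)\cdot\nu\leq0\}$ and $\{(x-x_0)\cdot\nu\geq0\}$. The currents $\Lambda_qf|_{\widetilde F}$, for $f$ supported in $\widetilde B$, determine $q$. A family of integrals of $q$ which determines it can be reconstructed from these currents.
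\end{thm}

\begin{defn}
Let $E\subset\dO$ and $a\in\dO$. A \emph{limit direction} of $E$ at $a$ is a limit of vectors $(x_i-a)/|x_i-a|$, where $x_i\in E\setminus\{a\}$ and $x_i\to a$. We call $a$ a \emph{thick point} of $E$ if no nonzero homogeneous polynomial on $T_a\dO$ vanishes at all limit directions.
\end{defn}

For $n=3$ this says that there are infinitely many limit directions. In every dimension, the limit of a sequence can be a thick point of that sequence, however fast the convergence.

\begin{thm}\label{ThmOne}
Suppose that $a\in\dO$ and that, for some $c>0$,
\begin{equation}\label{Star}
(x-a)\cdot\nu(x)\geq c|x-a|^2\qquad\text{for all }x\in\dO.
\end{equation}
Let $a$ be a thick point of $E\subset\dO$. Then $q$ can be reconstructed from the numbers $\Lambda_qf(x)$, where $x\in E$ and $f\in C^\infty(\dO)$.
\end{thm}

If $\Omega$ is strictly convex, meaning that all principal curvatures are positive, then \eqref{Star} holds at every $a$. In a ball we can also restrict the voltages.

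\begin{thm}\label{ThmTwo}
Let $\Omega$ be a ball, let $E,E'\subset\dO$, and let $a$ be a thick point of $E$. Suppose that every line tangent to $\dO$ at $a$ is a limit of lines joining $a$ to thick points $b$ of $E'$, with $b\to a$. Then $q$ can be reconstructed from the numbers $\Lambda_q(x,y)$, where $x\in E$, $y\in E'$ and $x\neq y$.
\end{thm}

Here $E=E'$ may be countable and compact. It suffices to take points $b_i\to a$ approaching from all directions, and to attach to each $b_i$ a short sequence of which it is a thick point. For general sets we obtain the following.

\begin{cor}\label{CorDim}
Let $E\subset\dO$ be a set that cannot be covered by countably many Lipschitz hypersurfaces of $\dO$. For example, $E$ may be any set of positive surface measure, or of Hausdorff dimension greater than $n-2$.
\begin{enumerate}
\item[\rm(i)] If $\Omega$ is strictly convex, $q$ can be reconstructed from the currents on $E$.
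\item[\rm(ii)] If $\Omega$ is a ball, $q$ can be reconstructed from $\Lambda_q(x,y)$, $x,y\in E$, $x\ne y$. This fails when $E$ is an equator, which has dimension $n-2$.
\end{enumerate}
\end{cor}

\begin{cor}\label{CorCond}
Theorems \ref{ThmOne} and \ref{ThmTwo}, and the reconstructions in Corollary \ref{CorDim}, hold with $\Lambda_\sigma$ and $\sigma$ in place of $\Lambda_q$ and $q$, provided $\sigma|_{\dO}$ is known.
\end{cor}

The data enter the reconstructions only through finite linear systems and limits. In the ball, X-ray transforms of the potential are obtained from ratios of minors of the matrix $\Lambda_q(x_i,y_j)$. We do not know whether Theorem \ref{ThmTwo} holds in every domain, so our results do not contain the uniqueness theorem of \cite{O}.

Several ingredients come from earlier work. The Carleman estimate is that of \cite{KSU}, with the pole moved. The Green's operator of Section \ref{SecGreen} is modeled on the one in \cite{NS}, and our incident waves are related to those of \cite{DKSU}. Odd reflection was used in \cite{I}, and minors of the response matrix are a standard tool for resistor networks \cite{CIM}.

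The paper is organized as follows. Section \ref{SecSpaces} introduces weighted spaces and shows that vanishing to high order can be tested on a thin set. Section \ref{SecGreen} constructs the Green's operators. In Section \ref{SecSpecial} we define the special solutions and a nonlinear transform from which $q$ can be computed. Section \ref{SecBoundary} recovers this transform from the data and proves Theorem \ref{ThmOne}. Sections \ref{SecBall} and \ref{SecMinors} treat the ball and finish with the corollaries.

\section{Function Spaces}\label{SecSpaces}
Assume that $0\in\dO$ and that the inward normal there is $e_n$. We write $x=(x',x_n)=e^s\omega$, with $\omega\in S^{n-1}$. For $\beta\in\R$, let $L^2_\beta$ be the space with norm
$$\|u\|_\beta^2=\int|u|^2|x|^{-2\beta-n}\,dx.$$
The integral is over $\Omega$, $\R^n$ or $\R^n_+=\{x_n>0\}$, according to context. The dual of $L^2_\beta$ under the bilinear pairing is $L^2_{-n-\beta}$.

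Suppose that $(-\Delta+q)u=F$ near $0$ in $\Omega$, and that $u$ vanishes on $\dO\setminus\{0\}$. The $W^{2,p}$ estimates on dyadic shells, rescaled to unit size, show that near $0$
\begin{align}
u\in L^2_\beta,\ F\in L^2_{\beta-2}&\ \Longrightarrow\ \nabla u\in L^2_{\beta-1},\ \nabla^2u\in L^2_{\beta-2},\label{Ell1}\\
u\in L^2_\beta,\ F=O(|x|^{\beta-2})&\ \Longrightarrow\ |u|+|x||\nabla u|=O(|x|^\beta).\label{Ell2}
\end{align}
In \eqref{Ell2} we also get $u\in W^{2,p}$ for all finite $p$ if $\beta>2$. These standard facts apply to very weak solutions and to smooth variable coefficients. They also hold in a punctured ball, and near infinity when $q=O(|x|^{-2})$.

For an integer $k\geq1$, put
$$\gamma=k-\tfrac12,\qquad \mu_k=k+\tfrac{n-2}2,\qquad\tau=\mu_k-\tfrac12\geq k,$$
and $\mu_0=\frac{n-2}2$. If $W=|x|^{-\gamma}u$, then $\|u\|_\gamma$ is the norm of $W$ in $L^2(ds\,d\omega)$, and
\begin{equation}\label{Cyl}
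-|x|^{2-\gamma}\Delta u=(L-2\tau\partial_s)W,\qquad L=-\partial_s^2-\Delta_{S^{n-1}}+\mu_0^2-\tau^2.
\end{equation}
On spherical harmonics of degree $m$, the operator $L-2\tau\partial_s$ has symbol $\mu_m^2-(\tau+i\xi)^2$, whose modulus is at least $\tau/2$. Hence, for $F\in L^2_{\gamma-2}(\R^n)$, the equation $-\Delta u=F$ in $\R^n\setminus\{0\}$ has a unique solution $u=\Gamma_kF$ in $L^2_\gamma$, and
\begin{equation}\label{GammaBound}
\|\Gamma_kF\|_\gamma\leq2k^{-1}\|F\|_{\gamma-2}.
\end{equation}
The kernel of $\Gamma_k$ is the Newtonian kernel minus its Taylor polynomial in $x$ of degree $k-1$; compare \cite{JK}.

For a spherical harmonic $Y$ of degree $k$, write $p_Y=|x|^kY(\omega)$ and $p_Y^*=|x|^{2-n-k}Y(\omega)$. Computing the residue at the pole between the two weights gives
\begin{equation}\label{Jump}
(\Gamma_k-\Gamma_{k+1})F=\frac1{2\mu_k}\sum_Yp_Y\int p_Y^*F,\qquad F\in L^2_{\gamma-2}\cap L^2_{\gamma-1},
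\end{equation}
where $Y$ runs over a real orthonormal basis.

Let $\sH_m$ be the space of homogeneous harmonic polynomials of degree $m$ that are odd in $x_n$. The map $p\mapsto\partial_np(x',0)$ is an isomorphism from $\sH_m$ onto the homogeneous polynomials of degree $m-1$ in $x'$. Put
$$N_k=\sum_{m=1}^{k-1}\dim\sH_m=\binom{n+k-3}{n-1}.$$
The dichotomy in the next lemma is of a classical type \cite{Ko}. Its consequence (i) is the only place where thickness is used in the proof of Theorem \ref{ThmOne}.

\begin{lemma}\label{LemLead}
Let $k\geq3$. Suppose that, near $0$, $u$ is in $H^1$ and vanishes on $\dO$, and that $F=(-\Delta+q)u$ belongs to $L^2_{\gamma-2}$ and is $O(|x|^{\gamma-2})$. Then one of the following holds near $0$.
\begin{enumerate}
\item[\rm(a)] $u\in L^2_\gamma$ and $|u|+|x||\nabla u|=O(|x|^\gamma)$.
\item[\rm(b)] For some $1\leq m\leq k-1$ and some nonzero $p\in\sH_m$,
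$$|u-p|+|x||\nabla(u-p)|=O(|x|^{m+1/2}).$$
\end{enumerate}
Moreover:
\begin{enumerate}
\item[\rm(i)] If $0$ is a thick point of $E$ and $\partial_\nu u=O(|x|^{\gamma-1})$ on $E$, then {\rm(a)} holds.
\item[\rm(ii)] A vector space of such functions, in which only $0$ satisfies {\rm(a)}, has dimension at most $N_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Flatten the boundary by a diffeomorphism of the form $x+O(|x|^2)$. This does not affect (a) or (b), and the equation becomes
$$-\Delta u=F-qu+O(|x|)\nabla^2u+O(1)\nabla u.$$
Since $F$ is bounded, $u$ is $C^1$, and so $u\in L^2_{1/2}$.

Suppose inductively that $u\in L^2_{m-1/2}$, where $m\leq k-1$. By \eqref{Ell1}, $\Delta u\in L^2_{m-3/2}$. Let $\widetilde u$ be the odd extension of $u$, cut off near $0$. Then $p=\widetilde u+\Gamma_{m+1}\Delta\widetilde u$ is odd, is harmonic in $\R^n\setminus\{0\}$, and belongs to $L^2_{m-1/2}+L^2_{m+1/2}$. Its expansion in spherical harmonics shows that $p\in\sH_m$. Also $u-p\in L^2_{m+1/2}$ near $0$.

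If $p\neq0$, then $u-p$ solves the flattened equation with a source that is $O(|x|^{m-3/2})$, and \eqref{Ell2} gives (b). If $p=0$, the induction continues. If it never stops, we reach $u\in L^2_\gamma$, and \eqref{Ell2} gives (a).

In case (b) we have $\partial_\nu u=-\partial_np(x',0)+O(|x|^{m-1/2})$ on $\dO$. At a thick point, the polynomial $\partial_np(x',0)$ is nonzero at some limit direction. Along a sequence in $E$ we then have $|\partial_\nu u|\geq c|x|^{m-1}$, where $m-1<\gamma-1$. This proves (i). For (ii), filter the space by order of vanishing. The successive quotients embed in $\sH_1,\dots,\sH_{k-1}$.
\end{proof}

We will extract information from thin sets by interpolation. If $\Phi:E\to\C^N$ and $A=(x_1,\dots,x_N)\in E^N$, let $\Phi(A)$ be the matrix with rows $\Phi(x_i)$.

\begin{lemma}\label{LemInterp}
If $c\cdot\Phi$ is unbounded on $E$ for every nonzero $c\in\C^N$, then there are tuples $A$ for which $\|\Phi(A)^{-1}\|$ is arbitrarily small.
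\end{lemma}
\begin{proof}
Let $T>0$. By compactness of the unit sphere, there is a finite set $E_0\subset E$ such that $\max_{E_0}|c\cdot\Phi|\geq T|c|$ for all $c$. Choose $A\in E_0^N$ to maximize $|\det\Phi(A)|$. By Cramer's rule, each $\Phi(x)$ with $x\in E_0$ is a combination of the rows of $\Phi(A)$ with coefficients of modulus at most $1$. Hence $\sum_i|c\cdot\Phi(x_i)|\geq T|c|$.
\end{proof}

When $\Phi$ is continuous, such tuples can be found by running through a countable dense subset of $E$.

\section{The Green's Operators}\label{SecGreen}
In this section and the next two we assume \eqref{Star} with $a=0$, and $k\geq3$. Constants denoted by $C$ do not depend on $k$. Constants in $O(\cdot)$ statements as $x\to0$ may do so.

By \eqref{Star}, a ray from $0$ can cross $\dO$ only outwards, and therefore at most once. Thus $\Omega$ is star-shaped with respect to $0$, the radial projection is injective on $\dO\setminus\{0\}$, and
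\begin{equation}\label{Area}
dS=\frac{|x|^n}{x\cdot\nu}\,d\omega\leq C|x|^{n-2}\,d\omega.
\end{equation}
Expanding \eqref{Star} at $0$ shows that the curvatures there are positive. Hence $|x|^2\leq Cx_n$ for $x\in\Omega$ near $0$. Since $\Omega$ is bounded and star-shaped, it follows that
\begin{equation}\label{InBall}
|x|\leq C\omega_n\qquad\text{for all }x\in\Omega.
\end{equation}

Let $\sX=L^2_{\gamma-2}(\Omega)$, and let $\sD$ consist of the functions in $H^2(\Omega)\cap H^1_0(\Omega)$ that vanish near $0$.

\begin{lemma}
For $u\in\sD$,
\begin{equation}\label{Carleman}
k^2\|u\|_{\gamma-1/4}^2+k\int_{\dO}|\partial_\nu u|^2|x|^{4-2\gamma-n}\,dS\leq C\|\Delta u\|^2_{\gamma-2}.
\end{equation}
\end{lemma}
\begin{proof}
Expand the square of \eqref{Cyl} and integrate by parts in the cross term, using $W=0$ on the boundary. This gives
$$\|\Delta u\|_{\gamma-2}^2=\|LW\|^2+4\tau^2\|\partial_sW\|^2+2\tau\int_{\dO}(x\cdot\nu)|\partial_\nu u|^2|x|^{2-2\gamma-n}\,dS,$$
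with norms in $L^2(ds\,d\omega)$. Apply \eqref{Star} to the last term. Extended by zero, $W$ vanishes for $s\geq s_0$, where $s_0$ depends only on $\Omega$. Hence $|W(s,\omega)|^2\leq(s_0-s)\int|\partial_sW|^2\,ds$ for $s<s_0$, and
$$\|u\|_{\gamma-1/4}=\|e^{s/4}W\|\leq C\|\partial_sW\|.\qedhere$$
\end{proof}

Let $\pi$ be the orthogonal projection of $\sX$ onto the closure of $\Delta\sD$, and let $\sM$ be the range of $1-\pi$. Let $G_D$ be the Dirichlet Green's operator of $-\Delta$ in $\Omega$. Extending functions by zero before applying $\Gamma_k$, we define
$$G_k=G_D\pi+\Gamma_k(1-\pi).$$
These objects depend only on $\Omega$ and $k$.

\begin{thm}\label{ThmGreen}
The following hold.
\begin{enumerate}
\item[\rm(i)] $-\Delta G_k=I$ on $\sX$.
\item[\rm(ii)] $\|G_kF\|_{\gamma-1/4}+\|G_D\pi F\|_{\gamma-1/4}\leq Ck^{-1}\|F\|_{\gamma-2}$.
\item[\rm(iii)] If $u\in H^2\cap H^1_0\cap L^2_\gamma$ and $\Delta u\in\sX$, then $\pi\Delta u=\Delta u$.
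\item[\rm(iv)] If $h\in\sM$, then $h=O(|x|^{\gamma-2})$, $\Gamma_kh\in W^{2,p}(\Omega)$ for all finite $p$, and $|\Gamma_kh|+|x||\nabla\Gamma_kh|=O(|x|^\gamma)$.
\item[\rm(v)] $\dim\sM\leq N_k$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (i) is immediate. For (ii), write $\pi F=\lim(-\Delta u_i)$ with $u_i\in\sD$. Since $\sX\subset L^2(\Omega)$, we have $u_i\to G_D\pi F$ in $H^2$. Now use \eqref{Carleman} and \eqref{GammaBound}.

For (iii), let $\chi$ be smooth, equal to $0$ near $0$ and to $1$ outside the unit ball. Then $\chi(\cdot/\epsilon)u\in\sD$, and by \eqref{Ell1} its Laplacian tends to $\Delta u$ in $\sX$.

For (iv), the function $v=|x|^{4-2\gamma-n}\,\overline h$ lies in $L^2_{2-n-\gamma}$, and $\int v\Delta u=0$ for all $u\in\sD$. Thus $v$ is harmonic and vanishes on $\dO\setminus\{0\}$. It is smooth up to that part of the boundary, and $v=O(|x|^{2-n-\gamma})$ by \eqref{Ell2}. This is the bound on $h$. The claims about $\Gamma_kh$ follow from \eqref{Ell2}.

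Finally, if $h\in\sM$ and $G_Dh\in L^2_\gamma$, then $h=\pi h=0$ by (iii). So (v) follows from Lemma \ref{LemLead}(ii), applied to $G_D\sM$ with $q=0$.
\end{proof}

\section{Special Solutions and a Nonlinear Transform}\label{SecSpecial}
Let $\sZ$ be the set of vectors $\zeta=e+ie'$, with $e,e'\in\R^n$ orthonormal, equipped with its invariant probability measure. Let $Y_{k,\zeta}$ be the positive multiple of $(\zeta\cdot\omega)^k$ with unit norm in $L^2(S^{n-1})$. Our incident wave is the harmonic polynomial $P=|x|^kY_{k,\zeta}$. Note that $\|P\|_{\gamma-2}\leq C$.

\begin{prop}\label{PropSol}
For large $k$, the operator $I+G_kq$ is invertible on $\sX$. Let
\begin{equation}\label{LS}
w=P-G_k(qw),\qquad h=(1-\pi)(qw)\in\sM.
\end{equation}
Then:
\begin{enumerate}
\item[\rm(i)] $\|w-P\|_{\gamma-2}\leq C/k$.
\item[\rm(ii)] $w\in W^{2,p}(\Omega)$ solves \eqref{Schr}, and $\tr w=\tr(P-\Gamma_kh)$.
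\item[\rm(iii)] $\partial_\nu w=O(|x|^{\gamma-1})$.
\end{enumerate}
\end{prop}
\begin{proof}
By Theorem \ref{ThmGreen}(ii), $G_kq$ has norm at most $C/k$ on $\sX$. This gives invertibility and (i). The function
$$u=w-(P-\Gamma_kh)=-G_D\pi(qw)$$
belongs to $H^2\cap H^1_0\cap L^2_{\gamma-1/4}$ and satisfies $(-\Delta+q)u=h-q(P-\Gamma_kh)$. The right side is in $\sX$ and is $O(|x|^{\gamma-2})$. This gives (ii), and shows that Lemma \ref{LemLead} applies to $u$. Alternative (b) is incompatible with $u\in L^2_{\gamma-1/4}$. Hence (a) holds, and (iii) follows.
\end{proof}

Fix an integer $j\geq2$. For $k>j$, the function $v=|x|^{2-n-k+j}\,\overline{Y_{k-j,\zeta}}$ is harmonic away from $0$. We define the nonlinear transform of $q$ by
\begin{equation}\label{Deft}
t_j(k,\zeta)=\int_\Omega hv\,dx.
\end{equation}
Extend $q$ by zero and set
$$q_j(\omega)=\int_0^\infty q(r\omega)\,r^{j+1}\,dr.$$

\begin{prop}\label{PropLimit}
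Uniformly in $\zeta$,
$$\left|t_j(k,\zeta)-\int_{S^{n-1}}q_j\,Y_{k,\zeta}\overline{Y_{k-j,\zeta}}\,d\omega\right|\leq C_jk^{-1/2}.$$
\end{prop}
\begin{proof}
We have
$$t_j=\int qPv+\int q(w-P)v-\int\pi(qw)\,v.$$
The first term is the integral in the statement. Since $\|v\|_{2-n-\gamma}\leq C_j$, the second is at most $C_j/k$ in modulus. For the third, \eqref{Area} and $j\geq2$ give
$$\int_{\dO}|v|^2|x|^{2\gamma+n-4}\,dS=\int_{\dO}|x|^{2j-1-n}|Y_{k-j,\zeta}|^2\,dS\leq C_j.$$
Thus, for $u\in\sD$, Green's formula and \eqref{Carleman} give
$$\left|\int_\Omega v\Delta u\right|=\left|\int_{\dO}v\,\partial_\nu u\right|\leq C_jk^{-1/2}\|\Delta u\|_{\gamma-2}.$$
By continuity, the same bound holds with $\pi(qw)$ in place of $\Delta u$.
\end{proof}

The harmonics $Y_{k,\zeta}$ concentrate on great circles, a fact familiar from spectral theory on the sphere \cite{G}. For $j\geq0$ define
$$\sR_jg(\zeta)=\frac1{2\pi}\int_0^{2\pi}g(e\cos\vartheta+e'\sin\vartheta)\,e^{ij\vartheta}\,d\vartheta.$$

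\begin{lemma}\label{LemBeams}
Let $g\in L^2(S^{n-1})$ and $j\geq0$. As $k\to\infty$, the functions $\zeta\mapsto\int g\,Y_{k,\zeta}\overline{Y_{k-j,\zeta}}\,d\omega$ converge to $\sR_jg$ in $L^2(\sZ)$. The components of $g$ of degrees $j,j+2,j+4,\dots$ can be computed from $\sR_jg$.
\end{lemma}
\begin{proof}
The measures $|Y_{k,\zeta}|^2d\omega$ converge to normalized arc length on the circle $|\zeta\cdot\omega|=1$, where $\zeta\cdot\omega=e^{i\vartheta}$. Also $Y_{k,\zeta}=(1+o(1))(\zeta\cdot\omega)^jY_{k-j,\zeta}$. This gives uniform convergence for continuous $g$. The square of the modulus of the integral is at most $\int|g|^2|Y_{k,\zeta}|^2d\omega$, whose mean over $\sZ$ is the mean of $|g|^2$. The general case follows by density.

The operator $\sR_j^*\sR_j$ commutes with $O(n)$, so it acts as a scalar on the harmonics of each degree $\ell$. With $\alpha=(n-2)/2$, the zonal harmonic of degree $\ell$ with pole $e$ restricts to the circle as
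$$C_\ell^{\alpha}(\cos\vartheta)=\sum_{m=0}^\ell\frac{(\alpha)_m(\alpha)_{\ell-m}}{m!\,(\ell-m)!}\,e^{i(\ell-2m)\vartheta}.$$
All coefficients are positive. Hence the scalar is positive for $\ell=j,j+2,\dots$.
\end{proof}

\begin{prop}\label{PropInvert}
The potential $q$ can be computed from the numbers $t_j(k,\zeta)$, with $j\geq2$ and $k$ large.
\end{prop}
\begin{proof}
Let $g(\omega)=q_j(\omega)+(-1)^jq_j(-\omega)$. By Proposition \ref{PropLimit} and Lemma \ref{LemBeams}, $g=g_0+\rho$, where $g_0$ is known and $\rho$ is a polynomial of degree at most $j-2$. By \eqref{InBall}, $q_j=0$ for $\omega_n<0$, and $|g|\leq C_j|\omega_n|^{j+2}$.

No nonzero polynomial $\rho'$ on the sphere of degree at most $j-2$ satisfies $\int|\rho'|^2|\omega_n|^{-2j-4}d\omega<\infty$. Indeed, on almost every great circle through $e_n$, it would be a trigonometric polynomial of degree at most $j-2$ with two zeros of order at least $j+2$. Therefore $\rho$ is the limit, as $\epsilon\to0$, of the minimizers of
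$$\rho'\longmapsto\int_{|\omega_n|>\epsilon}|g_0+\rho'|^2|\omega_n|^{-2j-4}\,d\omega.$$
This gives $g$, and hence $q_j$, for every $j\geq2$. On almost every ray we now know all moments of the bounded, compactly supported function $r^3q(r\omega)$. Its Legendre series recovers it.
\end{proof}

\section{The Boundary Equation}\label{SecBoundary}
It remains to find $h$ from the data. By Proposition \ref{PropSol}, $h$ satisfies
\begin{equation}\label{BdEq}
\Lambda_q\tr(P-\Gamma_kh)=O(|x|^{\gamma-1})\qquad\text{on }E.
\end{equation}
This takes the place of the boundary integral equation of \cite{NS}. Its unknown lies in a known space of finite dimension.

\begin{prop}\label{PropUnique}
Let $0$ be a thick point of $E$, and let $k$ be large. If $h'\in\sM$ and $\Lambda_q\tr\Gamma_kh'=O(|x|^{\gamma-1})$ on $E$, then $h'=0$.
\end{prop}
\begin{proof}
Let $U$ solve \eqref{Schr} with boundary values $\tr\Gamma_kh'$, and put $u=U-\Gamma_kh'$. Then $u\in H^2\cap H^1_0$ and
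$$(-\Delta+q)u=-h'-q\Gamma_kh'.$$
By Theorem \ref{ThmGreen}(iv), Lemma \ref{LemLead} applies to $u$, and $\partial_\nu u=O(|x|^{\gamma-1})$ on $E$. Hence $u\in L^2_\gamma$, and $U\in\sX$. By Theorem \ref{ThmGreen}(iii), the function $-\Delta u=-h'-qU$ is in the range of $\pi$. It follows that
$$h'=-(1-\pi)(qU),\qquad u=-G_D\pi(qU).$$
Thus $U=-G_k(qU)$. By Proposition \ref{PropSol}, $U=0$, and so $h'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmOne}]
By density, the data give $\Lambda_qf$ on $E$ for all $f\in W^{2-1/p,p}(\dO)$. Let $h_1,\dots,h_N$ be a basis of $\sM$. On $E\setminus\{0\}$ define the known functions
$$\Phi_0=|x|^{1-\gamma}\Lambda_q\tr P,\qquad\Phi_i=|x|^{1-\gamma}\Lambda_q\tr\Gamma_kh_i,\qquad\Phi=(\Phi_1,\dots,\Phi_N).$$
By Proposition \ref{PropUnique} and Lemma \ref{LemInterp}, there is a sequence of tuples $A$ with $\|\Phi(A)^{-1}\|\to0$. Write $h=\sum c_ih_i$. By \eqref{BdEq}, $\Phi_0-c\cdot\Phi$ is bounded. Along any such sequence we therefore have
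$$c=\lim\Phi(A)^{-1}\Phi_0(A).$$
Formula \eqref{Deft} now gives $t_j(k,\zeta)$, and Proposition \ref{PropInvert} gives $q$.
\end{proof}

\section{The Green's Operators in a Ball}\label{SecBall}
Let $\Omega$ be a ball. Choose a M\"obius map $\Theta$ from $\R^n_+$ onto $\Omega$ with $\Theta(\infty)=a$, and let $J=|\det\Theta'|^{1/n}$. The map $w\mapsto J^{(n-2)/2}w\circ\Theta$ carries \eqref{Schr} to the equation with potential
$$Q=J^2\,q\circ\Theta,\qquad|Q(x)|\leq C(1+|x|)^{-4}.$$
Let $\sG$ be the Dirichlet Green's operator of the ball, transferred to $\R^n_+$. If $F\in L^2$ has compact support, then $\sG F$ is $H^1$ on bounded sets and is $O(|x|^{1-n})$ at infinity. We identify $E$ and $E'$ with their preimages. By symmetry, the kernel
$$\Lambda(x,y)=-\partial_{x_n}\partial_{y_n}\sG(x,y)=J(x)^{n/2}J(y)^{n/2}\Lambda_q(\Theta x,\Theta y)$$
is known for $x\in E'$ and $y\in E$, $x\neq y$.

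Fix a thick point $b\neq a$ of $E'$ and translate it to the origin. Constants may now depend on $b$. We extend functions on $\R^n_+$ oddly in $x_n$, and $Q$ evenly. Then \eqref{GammaBound} and \eqref{Jump} hold on $\R^n_+$, with $Y$ running over a real basis of the odd harmonics, orthonormal on the hemisphere $S_+$. Since $|x|^2Q$ is bounded, for large $k$ we may define
$$\sG_k=(I+\Gamma_kQ)^{-1}\Gamma_k:L^2_{\gamma-2}\to L^2_\gamma,\qquad\|\sG_k\|\leq4/k.$$
Thus $\sG_kF$ is the only solution in $L^2_\gamma$ of $(-\Delta+Q)u=F$ that vanishes on $\partial\R^n_+\setminus\{0\}$.

The Kelvin transform $u\mapsto|x|^{2-n}u(x/|x|^2)$ exchanges $L^2_\gamma$ and $L^2_{2-n-\gamma}$. It carries the transpose $\sG_k^t$ to the operator $\sG_k$ of the potential $|x|^{-4}Q(x/|x|^2)$, which obeys the same kind of bound as $Q$. So each statement about $\sG_k$ at $0$ has a counterpart for $\sG_k^t$ at infinity. Put
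$$E'_0=E'\cap\{0<|x|\leq1\},\qquad E_\infty=E\cap\{|y|\geq4\},\qquad K_k=\partial_{x_n}\partial_{y_n}\sG_k.$$

\begin{thm}\label{ThmRank}
For large $k$, the following hold on $E_0'\times E_\infty$.
\begin{enumerate}
\item[\rm(i)] The function $\Kt(x,y)=|x|^{1-\gamma}|y|^{n-1+\gamma}K_k(x,y)$ is bounded.
\item[\rm(ii)] The function $\Lt(x,y)=-|x|^{1-\gamma}|y|^{n-1+\gamma}\Lambda(x,y)$ has the form
$$\Lt(x,y)=\Phi(x)\cdot\Psi(y)+\Kt(x,y),$$
where $\Phi:E'_0\to\C^{N_k}$ and $\Psi:E_\infty\to\C^{N_k}$ satisfy the hypothesis of Lemma \ref{LemInterp}.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Let $F$ be supported in $\{|y|\geq2\}$. The estimate behind \eqref{Ell2} gives
$$|\partial_n\sG_kF(x)|\leq C_k|x|^{\gamma-1}\|F\|_{\gamma-2}.$$
Hence $\partial_{x_n}\sG_k(x,\cdot)$ has norm at most $C_k|x|^{\gamma-1}$ in $L^2_{2-n-\gamma}(\{|y|>2\})$. It solves the homogeneous Dirichlet problem there, because $\sG_k(-\Delta+Q)\phi=\phi$ for every $\phi\in H^2\cap H^1_0$ with bounded support in that region. A second application of the estimate, now in $y$, gives (i).

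(ii) Let $\mathcal U$ be the range of $\sG-\sG_k$ on $L^2$ functions with compact support away from $0$. Its elements solve the homogeneous equation and vanish on the boundary. They are $H^1$ near $0$ and belong to $L^2_\gamma$ near infinity. If one of them is also in $L^2_\gamma$ near $0$, it is zero by uniqueness. Lemma \ref{LemLead}(ii) therefore gives $\dim\mathcal U\leq N_k$.

For the reverse inequality, let $p\in\sH_m$ with $1\leq m\leq k-1$. If $\epsilon$ is small, the equation
$$\rho=-\Gamma_{m+1}\big(1_{|x|<\epsilon}\,Q\,(p+\rho)\big)$$
has a solution $\rho\in L^2_{m+1/2}$, by a Neumann series. Let $\chi$ be a cutoff supported in $\{|x|<\epsilon\}$ and equal to $1$ near $0$, and put $F=(-\Delta+Q)(\chi(p+\rho))$. Then $F$ is supported away from $0$, and $\sG F=\chi(p+\rho)$. So $(\sG-\sG_k)F$ has leading term $p$. Hence $\dim\mathcal U=N_k$.

We can thus write $\sG-\sG_k=\sum_{i=1}^{N_k}u_i\otimes v_i$, where the $u_i$ are a basis of $\mathcal U$ and the $v_i$ are a basis of the range of the transpose. Put
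$$\Phi_i=|x|^{1-\gamma}\partial_nu_i,\qquad\Psi_i=|y|^{n-1+\gamma}\partial_nv_i.$$
If $c\cdot\Phi$ is bounded on $E'_0$, then $\sum c_iu_i\in L^2_\gamma$ near $0$ by Lemma \ref{LemLead}(i), and so $c=0$. The same argument applies to $\Psi$ after a Kelvin transform, because $a$ is a thick point of $E$.
\end{proof}

\section{Minors and X-ray Transforms}\label{SecMinors}
We first separate $K_k$ from the finite rank part of the data. Fix $x\in E_0'$ and $y\in E_\infty$. For $N_k$-tuples $A$ in $E'_0$ and $B$ in $E_\infty$, let $M=\Lt(A,B)$ be the corresponding matrix. When $M$ is invertible, put
$$\varepsilon(A,B)=\|M^{-1}\|+\|\Lt(x,B)M^{-1}\|+\|M^{-1}\Lt(A,y)\|.$$
This quantity is computed from the data.

\begin{prop}\label{PropMinors}
There are sequences of pairs $(A,B)$ with $\varepsilon(A,B)\to0$. Along any such sequence,
\begin{equation}\label{Minors}
K_k(x,y)=-\lim\frac{\det\Lambda\big((A,x),(B,y)\big)}{\det\Lambda(A,B)}.
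\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{LemInterp}, choose $A$ and $B$ with $\|\Phi(A)^{-1}\|,\|\Psi(B)^{-1}\|\leq\delta$. Then
$$M=\Phi(A)\big(I+O(\delta^2)\big)\Psi(B)^t,$$
and Theorem \ref{ThmRank} gives $\varepsilon(A,B)=O(\delta)$.

Now suppose only that $\varepsilon=\varepsilon(A,B)$ is small. Let $M'$ and $K'$ be the matrices of $\Lt$ and $\Kt$ on $(A,x)\times(B,y)$. The entries of $K'$ are bounded. The matrix $M'-K'$ is singular, since its rank is at most $N_k$.

Row and column operations with coefficients $O(\varepsilon)$ bring $M'$ to the form $\operatorname{diag}(M,S)$, where $S=\det M'/\det M$. The same operations change $K'$ into $K''=K'+O(\varepsilon)$. The upper left block $M-K''_{11}$ has an inverse of norm $O(\varepsilon)$. Singularity therefore forces
$$S-K''_{22}=K''_{21}(M-K''_{11})^{-1}K''_{12}=O(\varepsilon).$$
Thus $S\to\Kt(x,y)$. Removing the normalizing factors gives \eqref{Minors}.
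\end{proof}

The leading coefficient of $K_k$ contains an X-ray transform of $Q$. Put
$$V(\omega)=\int_0^\infty Q(r\omega)\,r\,dr.$$

\begin{prop}\label{PropAsym}
For large $k$, one can compute from $K_k|_{E_0'\times E_\infty}$ a bilinear form $T_k$ on the odd spherical harmonics of degree $k$ such that
\begin{equation}\label{Toeplitz}
\left|2\mu_k\left(\int_{S_+}YY'-T_k(Y,Y')\right)-\int_{S_+}VYY'\right|\leq\frac Ck\|Y\|_{L^2}\|Y'\|_{L^2}.
\end{equation}
\end{prop}
\begin{proof}
The decay of $Q$ gives
$$\|Qp_Y\|_{\gamma-2}+\|Qp_Y\|_{\gamma-1}+\|Qp_Y^*\|_{-n-\gamma}+\|Qp^*_Y\|_{-n-\gamma-1}\leq C\|Y\|_{L^2},$$
with $C$ independent of $k$. Define
$$u_Y=p_Y-\sG_{k+1}(Qp_Y),\qquad v_Y=p_Y^*-\sG_k^t(Qp_Y^*),$$
$$T_k(Y,Y')=\int_{S_+}YY'-\frac1{2\mu_k}\int_{\R^n_+}Qv_Yp_{Y'}.$$
Since $\int Qp_Y^*p_{Y'}=\int_{S_+}VYY'$ and $\|\sG_k\|\leq4/k$, we have \eqref{Toeplitz}. It remains to find $T_k$ in $K_k$.

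Let $F$ have compact support away from $0$, and put $u=\sG_kF=\Gamma_k(F-Qu)$. By \eqref{Jump},
$$u-\sum_Yc_Yp_Y=\Gamma_{k+1}(F-Qu)\in L^2_{\gamma+1},$$
where $2\mu_kc_Y=\int p_Y^*(F-Qu)=\int v_YF$. Applying $-\Delta+Q$ to the left side, and using uniqueness in $L^2_{\gamma+1}$, we see that it equals $\sG_{k+1}(F-\sum c_YQp_Y)$. Hence
\begin{equation}\label{Step}
\sG_k-\sG_{k+1}=\frac1{2\mu_k}\sum_Yu_Y\otimes v_Y.
\end{equation}

By \eqref{Ell2}, $\nabla(u_Y-p_Y)=O(|x|^{k-1/2})$ at $0$. Next, $v_Y=p_Y^*-\Gamma_k^t(Qv_Y)$, so the transpose of \eqref{Jump} gives
$$v_Y-\sum_{Y'}T_k(Y,Y')p^*_{Y'}=-\Gamma_{k+1}^t(Qv_Y)\in L^2_{1-n-\gamma}.$$
By \eqref{Ell2} at infinity, the gradient of this function is $O(|y|^{1/2-n-k})$. Finally, Theorem \ref{ThmRank}(i) gives $K_{k+1}=O(|x|^{k-1/2}|y|^{1/2-n-k})$.

Let $x\to0$ in $E'$ and $y\to\infty$ in $E$, with $x/|x|\to\theta$ and $y/|y|\to\theta'$. Combining these estimates with \eqref{Step}, we find
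$$|x|^{1-k}|y|^{n+k-1}K_k(x,y)\longrightarrow\frac1{2\mu_k}\sum_{Y,Y'}T_k(Y,Y')\,\partial_np_Y(\theta)\,\partial_np_{Y'}(\theta').$$
The limit is a homogeneous polynomial in each of $\theta$ and $\theta'$. Since $b$ and $a$ are thick points, it is determined by interpolation at finitely many limit directions. The polynomials $\partial_np_Y(x',0)$ are linearly independent, so this gives $T_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmTwo}]
Propositions \ref{PropMinors} and \ref{PropAsym} give $T_k$ for all large $k$. Let $\iota$ be the reflection in $\{x_n=0\}$. In \eqref{Toeplitz}, take $Y=Y_{k,\zeta}-Y_{k,\zeta}\circ\iota$ and $Y'=\overline Y$. The function $V$ is bounded and $V\circ\iota=V$, so
$$\int_{S_+}V|Y|^2=\int_{S^{n-1}}V|Y_{k,\zeta}|^2+O\left(\int|Y_{k,\zeta}|\,|Y_{k,\zeta}\circ\iota|\right).$$
For almost every $\zeta$, the two factors in the last integral concentrate on different great circles, uniformly along each. The error is thus bounded and tends to $0$ almost everywhere. By Lemma \ref{LemBeams} with $j=0$, we recover $V(\omega)+V(-\omega)$. Undoing the translation, we know
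$$X_b(\omega)=\int_\R Q(b+r\omega)\,|r|\,dr$$
for every thick point $b\ne a$ of $E'$ and almost every $\omega$.

Let $\theta$ be a unit vector in $\partial\R^n_+$. By hypothesis, there are thick points $b\to\infty$ with $b/|b|\to\theta$ or $b/|b|\to-\theta$. Let $\Pi_b$ be the orthogonal projection onto $b^\perp$, and let $\varphi\in C_c(\R^n)$. The number
$$|b|^{n-2}\int_{\omega\cdot b<0}X_b(\omega)\,\varphi(|b|\Pi_b\omega)\,d\omega=\int_{\R^n}Q(x)\frac{|b|^{n-2}}{|x-b|^{n-2}}\,\varphi\left(\pm\frac{|b|\,\Pi_bx}{|x-b|}\right)dx$$
is known. The sign is $+$ where $(x-b)\cdot b<0$, and $-$ elsewhere.

Put $z=x\cdot b/|b|$. For large $b$, the last integrand is supported where $|\Pi_bx|\leq C\big|z-|b|\big|/|b|$. The integral of its modulus over the slice with given $z$ is therefore at most
$$C(1+|z|)^{-4}\,\frac{\big|z-|b|\big|}{|b|}\leq C(1+|z|)^{-3},$$
with $C$ independent of $b$. On each region $|z|\leq z_0$, the integrand has uniformly bounded support and converges boundedly. Hence the known numbers converge to $\int Q(x)\varphi(\Pi_\theta x)\,dx$.

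We have obtained the X-ray transform of $Q$ in every direction parallel to $\partial\R^n_+$. On almost every plane parallel to the $(x_1,x_2)$-plane, $Q$ belongs to $L^1\cap L^2$, and the Fourier slice formula recovers it from these line integrals. This gives $Q$, and hence $q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorDim}]
We work in coordinate charts and use a classical argument. Let $Z(E)$ be the set of points $a\in E$ at which some line is not a limit of secants from $a$ to nearby points of $E$. For each such $a$, there are a direction $\theta$ in a fixed countable dense set and an integer $m$ with the following property. The double cone with vertex $a$, axis $\theta$, and aperture and radius $1/m$ contains no other point of $E$.

Points with the same $\theta$ and $m$, lying in a set of diameter less than $1/m$, belong to one Lipschitz graph over $\theta^\perp$. Thus $Z(E)$ is covered by countably many Lipschitz hypersurfaces, and $E_1=E\setminus Z(E)$ is not. Every point of $E_1$ is a thick point of $E$, which gives (i). Applying the argument to $E_1$, we find a point $a\in E_1\setminus Z(E_1)$. It satisfies the hypothesis of Theorem \ref{ThmTwo} with $E'=E$.

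Finally, if $E$ is an equator and $\iota$ is the reflection that fixes it, then $\Lambda_{q\circ\iota}(x,y)=\Lambda_q(x,y)$ for $x,y\in E$, whereas $q\circ\iota\neq q$ in general.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorCond}]
By \eqref{Liouville}, the operator $\sigma^{-1/2}\Lambda_\sigma\sigma^{-1/2}$ differs from $\Lambda_q$ by multiplication by a bounded function. This does not change the kernel off the diagonal, which is all that Theorem \ref{ThmTwo} uses. The voltages in Section \ref{SecBoundary} are $O(|x|^\gamma)$, so there the difference changes $\Phi_0$ and $\Phi$ only by bounded functions, and the proof is unaffected. In both cases we obtain $q$. Then $\sigma^{1/2}$ is the solution of \eqref{Schr} with the known boundary values.
\end{proof}

\end{document}
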